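\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{example}{Example}
\newcommand{\EE}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\RR}{\mathbb R}
\newcommand{\II}{\mathbb I}
\newcommand{\eps}{\varepsilon}
\newcommand{\mmse}{\mathrm{mmse}}
\newcommand{\Rem}{\mathrm{Rem}}
\newcommand{\bW}{\mathbf W}
\newcommand{\bX}{\mathbf X}
\newcommand{\bY}{\mathbf Y}
\newcommand{\bB}{\mathbf B}
\newcommand{\bZ}{\mathbf Z}
\newcommand{\bE}{\mathbf E}
\newcommand{\bI}{\mathbf I}
\newcommand{\bU}{\mathbf U}
\newcommand{\ba}{\mathbf a}
\newcommand{\bof}{\mathbf f}
\newcommand{\bphi}{\boldsymbol\phi}
\newcommand{\brho}{\boldsymbol\rho}
\newcommand{\bxi}{\boldsymbol\xi}
\newcommand{\bOm}{\boldsymbol\Omega}
\newcommand{\calF}{\mathcal F}
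\newcommand{\calM}{\mathcal M}
\newcommand{\calD}{\mathcal D}
\newcommand{\calS}{\mathcal S}
\newcommand{\calK}{\mathcal K}
\newcommand{\calZ}{\mathcal Z}

\begin{document}

\title{\bf Sparse high-dimensional varying coefficient model:\\ exact minimax risk and sharp adaptation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the exact asymptotic minimax risk in the sparse high-dimensional varying coefficient model. The coefficients may vanish, be constant, or have different degrees of smoothness and spatial homogeneity. Minimax rates in sparse nonparametric regression are sums of a selection term and a smoothing term. We show that the risk itself is not such a sum. Each function contributes the larger of two quantities: its minimax risk when its position is known, and the greatest energy it can have while remaining hidden among the irrelevant covariates. For Sobolev classes of smoothness $r$ this yields a phase transition: variable selection is asymptotically free until $\log p$ reaches an explicit multiple of $n^{1/(2r+1)}$. A single estimator attains the exact risk adaptively. The formula holds for isotropic designs, for the worst case over unknown correlated designs, and for the sparse additive model with independent uniform covariates.
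\end{abstract}

\noindent{\it Keywords}: varying coefficient model, sparse additive model, Pinsker's constant, sharp adaptation

\noindent{\it AMS 2000 subject classification}: 62G08, 62C20, 62C12

\section{Introduction}

The varying coefficient model \cite{HT} is a linear regression in which the effect of each covariate may change with time. When the number $p$ of covariates is large and few of them matter, one has to find the relevant covariates and estimate a function for each. A basic question is how much these two tasks cost when they are performed together.

For each task alone the answer is known exactly. Pinsker \cite{Pinsker} found the asymptotic minimax risk for one function in a Sobolev ball. Donoho and Johnstone \cite{DJ98} treated spatially inhomogeneous Besov classes, and Zhang \cite{Zhang} attained their risk adaptively. For $s$ nonzero parameters out of $p$, the exact risk is $2\sigma^2s\log(p/s)/n$. See \cite{DJHS,ABDJ} for the sequence model and \cite{SC,GGWM} for regression with an isotropic Gaussian design.

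For the combined problem, the available theory concerns rates. Klopp and Pensky \cite{KP} studied the sparse varying coefficient model with heterogeneous, spatially inhomogeneous coefficients. They showed that a block Lasso is minimax up to a constant or logarithmic factor. Rates for the sparse additive model were obtained in \cite{RWY,AL,YZ,TZ}, among others. The typical rate per function is $\log(p/s)/n+n^{-2r/(2r+1)}$. Sharp results exist for related problems: variable selection \cite{BS}, and estimation of one prescribed component when the others have a negligible effect \cite{GMW}. To our knowledge, the exact risk of estimating the whole regression function was not known in either model, even for Sobolev classes.

In the present paper we find this risk for the classes of \cite{KP}. In units of the noise level, a time dependent coefficient contributes
$$
\max\{P,\ H(\lambda)\},\qquad \lambda=\log(p/\text{number of relevant covariates}).
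$$
Here $P$ is the Pinsker or Donoho--Johnstone risk of one function. The quantity $H(\lambda)$ is the largest energy of a random function from the class whose noisy version is within Kullback--Leibler divergence $\lambda$ of pure noise. The formula contains the two classical theories as its extreme cases. In between, it differs from their sum in both directions. For Sobolev classes, selection costs nothing up to a threshold at which the two terms of the rate are already of the same order. Far enough beyond this threshold, the combined problem is harder than the two separate problems put together.

We attain the exact risk without knowing which coefficients are present or constant, or the smoothness, homogeneity and radius of any of them. The estimator selects a covariate by comparing the energy of its empirical coefficients with their entropy, and then applies empirical Bayes shrinkage. We prove that this rule keeps its exact risk under small adversarial perturbations of its input. It can therefore be iterated in a regression with exponentially many covariates.

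Sections~\ref{sec:form} and \ref{sec:tensor} describe the model, and Section~\ref{sec:assump} lists the assumptions. Section~\ref{sec:main} presents the estimator and the matching bounds. Section~\ref{sec:ex} works out the phase transition and the additive model. Proofs are in Section~\ref{sec:proofs}.

\subsection{Formulation of the problem}\label{sec:form}

We observe $n$ independent copies $(\bW_i,t_i,Y_i)$ of $(\bW,t,Y)$, where $\bW\in\RR^p$, $t\in[0,1]$ and
\begin{equation}\label{vcm}
Y=\bW^T\bof(t)+\sigma\xi .
\end{equation}
The variable $t$ has a density $g$, and $\bW$ may depend on $t$. We write
$$
\bOm(t)=g(t)\,\EE(\bW\bW^T\mid t)
$$
and call the design {\it isotropic} if $\bOm(t)\equiv\omega\bI$ for some $\omega>0$. The target is $\bof=(f_1,\dots,f_p)^T$, and the loss is $\|\hat\bof-\bof\|_2^2=\sum_j\int_0^1(\hat f_j-f_j)^2$.

\subsection{Tensor form of the model}\label{sec:tensor}

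Let $f_j=\sum_{k\ge0}a_{jk}\phi_k$ in an orthonormal basis of $L_2([0,1])$, and let $\bphi=(\phi_0,\dots,\phi_L)^T$. As in \cite{KP}, collect the coefficients with $k\le L$ in a vector $\ba\in\RR^{p(L+1)}$. Let $\bB$ be the matrix with rows $n^{-1/2}(\bW_i\otimes\bphi(t_i))^T$. Then
\begin{equation}\label{matr}
n^{-1/2}\bY=\bB\ba+\brho+n^{-1/2}\sigma\bxi,\qquad
\rho_i=n^{-1/2}\sum_jW_i^{(j)}\sum_{k>L}a_{jk}\phi_k(t_i).
\end{equation}

\section{Assumptions and notations}\label{sec:assump}

\subsection{Notations}

\begin{itemize}
\item $\|\cdot\|$ is the Euclidean norm of a vector or the spectral norm of a matrix. $\II$ is an indicator and $\delta_x$ is the point mass at $x$.
\item A vector $x\in\RR^{p(L+1)}$ has {\it components} $x_j\in\RR^{L+1}$, and $x_\Lambda$ is its restriction to $j\in\Lambda$. Matrices are partitioned accordingly, and $\|\bU\|_{[m]}=\max_{|\Lambda|\le m}\|\bU_{\Lambda\Lambda}\|$.
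\item Let $\theta\sim\pi$ be a real variable with finite second moment, and let $z\sim N(0,1)$ be independent of it. Put $V(\pi)=\EE\theta^2$ and $\mmse(\pi)=\EE(\theta-\EE[\theta\mid\theta+z])^2$. Let $I(\pi)$ be the mutual information of $\theta$ and $\theta+z$. Let $D(\pi)$ be the Kullback--Leibler divergence of the law of $\theta+z$ from $N(0,1)$. Then
\begin{equation}\label{DVI}
D(\pi)=V(\pi)/2-I(\pi).
\end{equation}
\item We use three scales,
$$
\tau=\lceil e^{(\log n)^{1/4}}\rceil,\qquad M=\lceil e^{(\log n)^{1/2}}\rceil,\qquad Q=e^{(\log n)^{3/4}}.
$$
In the list $\log n,\tau,M,Q,n$, each term eventually exceeds every fixed power of the preceding one.
\item We set $s_*=s+s_0$ and $\lambda=\log(p/s_*)$. Limits are taken as $n\to\infty$ and $\lambda\to\infty$. Positive constants $c,C$ and $o(1)$ terms are uniform over all models satisfying the assumptions below with given $K$, $C_\phi$, $c_0$. All inequalities are asserted for large $n$ and $\lambda$.
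\end{itemize}

\subsection{Assumptions}

For $r>0$ and $\nu\ge1$ put $r'=r+1/2-1/\nu$ and $r^*=\min(r,r')$. Following \cite{KP}, let $\mathcal B(r,\nu,C_a)$ consist of the functions $\sum_ka_k\phi_k$ with
$$
\sum_{k\ge0}|a_k|^\nu(k+1)^{\nu r'}\le C_a^\nu .
$$
Fix $K\ge3$ and $c_0>0$.

\medskip\noindent{\bf (A0).} The vector $\bof$ belongs to the class $\calF$ defined as follows. There are distinct unknown indices $j_1,\dots,j_{s+s_0}$, with $s\ge1$. For $i\le s$, $f_{j_i}\in\mathcal B(r_i,\nu_i,C_i)$. For $i>s$, $f_{j_i}$ is a constant in $[-K,K]$. All other $f_j$ vanish.

\medskip\noindent{\bf (A1).} $\phi_0=1$ and $\|\bphi(t)\|^2\le C_\phi^2(L+1)$ for all $t$.

\medskip\noindent{\bf (A2).} $g\le K$, and $\EE[\exp(\langle u,\bW\rangle^2/K^2)\mid t]\le2$ for every unit vector $u$.

\medskip\noindent{\bf (A3).} For $i\le s$ one has $1\le\nu_i\le K$, $\ 1/K\le r_i^*\le r_i\le K$ and $1/K\le C_i\le K$.

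\medskip\noindent{\bf (A4).} $\xi\sim N(0,1)$ is independent of $(\bW,t)$, and $\sigma\in[1/K,K]$ is known.

\medskip\noindent{\bf (A5).} With $\alpha=\max_ir_i/(r_i^*(2r_i+1))$, one has $L\ge n^{\alpha+c_0}$ and $s_*L\log p\le n^{1-c_0}$.

\subsection{Discussion of assumptions}

\begin{itemize}
\item Fourier and periodic wavelet bases satisfy (A1). The sets $\mathcal B$ are Sobolev balls for the Fourier basis with $\nu=2$, and Besov balls for wavelets. Values $\nu_i<2$ allow spatial inhomogeneity. All parameters may vary with $i$ and $n$.
\item The first part of (A5) makes the truncation at $L$ negligible. The choice $L=\lceil\sqrt n\rceil$ satisfies it, for small $c_0$, whenever all $r_i^*\ge1$. The second part lets both $s_*$ and $\log p$ grow as powers of $n$.
\item The arXiv version of \cite{KP} takes $r_i^*\ge2$, independent $\bW$ and $t$, and, for Gaussian covariates, $n\gtrsim s_*^2L\log p$. On the other hand, its bounds are non-asymptotic, allow sub-Gaussian noise and use only restricted eigenvalues.
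\end{itemize}

\section{Estimation strategy and exact error bounds}\label{sec:main}

\subsection{Estimation strategy}\label{sec:est}

We first define a rule for one function, acting on a vector $y\in\RR^{L+1}$ observed in standard Gaussian noise. Partition $\{0,\dots,L\}$ into the nonempty {\it blocks}
$$
\{k:\ (1+1/\log n)^l\le k+1<(1+1/\log n)^{l+1}\},\qquad l\ge0 .
$$
There are at most $3\log^2n$ blocks, and $\{0\}$ is one of them.

For $x$ in the grid $\mathcal X=\{i/M:|i|\le\tau M\}$, let $\chi_x(u)=(1-M|u-x|)_+$. Put $\chi_\infty=1-\sum_{x\in\mathcal X}\chi_x$. The histogram of a block $b$ of size $m=m_b$ is
$$
\hat q_x(y_b)=m^{-1}\sum_{k\in b}\chi_x(y_k),\qquad x\in\mathcal X\cup\{\infty\}.
$$

\medskip\noindent{\bf Shrinkage.} Call the block {\it dense} if
\begin{equation}\label{dense}
\sum_{k\in b}\big(\min(y_k^2,\tau^2)-1\big)>mM^{-1/5}+M^8 .
\end{equation}
On a block which is not dense, set $\calS(y)_k=y_k\II(|y_k|>\tau)$. On a dense block, set
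$$
\calS(y)_k=y_k+\hat\psi(y_k)\,\II(|y_k|\le\tau-1),\qquad
\hat\psi(u)=\frac{M^2(\hat q_{x+1/M}-\hat q_x)}{M\hat q_x+M^{-1/4}},
$$
where $x$ is a grid point nearest to $u$. This is a histogram version of the empirical Bayes rule of \cite{Zhang}, with a pretest in the spirit of \cite{DJ95}.

\medskip\noindent{\bf Selection.} Let $\mu_x=1/(M\sqrt{2\pi})$ for $x\in\mathcal X$, let $\mu_\infty=\sqrt M$, and put $J(q)=\sum_xq_x\log(\mu_x/q_x)$. Define
$$
T_b'=\Big(\frac12-\frac1M\Big)\|y_b\|^2-mJ(\hat q(y_b))-\frac mM,\qquad
T_b''=\Big(\frac12-\frac1\tau\Big)\sum_{k\in b}y_k^2\,\II(|y_k|>\tau),
$$
and $T(y)=\sum_b\max(T_b',T_b'')$. The statistic $T_b'$ is an empirical form of \eqref{DVI}, related to Hoeffding's test \cite{Hoeffding}. The rule for one function is
$$
\calD(y)=\calS(y)\,\II\big(T(y)>(1+1/M)\log p+Q\big).
$$

\medskip\noindent{\bf Decorrelation.} Let $\delta=Q^{-3}$ and $\aleph=\lfloor n/(Q^7L\log p)\rfloor$. Using the design only, find a matrix $\bZ$ of the same size as $\bB$, a symmetric matrix $\bE$ and a number $v>0$ such that
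\begin{equation}\label{decor}
\bZ^T\bZ\preceq v^2(\bI+\bE),\qquad \bE_{jj}=0\ \text{ for all }j,\qquad
\|\bE\|_{[6\aleph]}\le\delta,\qquad \|\bZ^T\bB-\bI\|_{[6\aleph]}\le\delta,
\end{equation}
with $v$ within a factor $1+\delta$ of its infimum. This step is modelled on the debiased Lasso \cite{ZZ,JM}. If \eqref{decor} has no solution, output zero.

\medskip\noindent{\bf Iteration.} Put $\hat\eps=\sigma v/\sqrt n$ and draw one vector $\zeta\sim N(0,\bI+\bE-v^{-2}\bZ^T\bZ)$. Let $\calK$ keep the $2\aleph$ components of largest norm and set the others to zero. Starting from $\theta^{(0)}=0$, compute
\begin{equation}\label{iter}
y^{(l)}=\theta^{(l)}+\bZ^T\Big(\frac{\bY}{\sigma v}-\bB\theta^{(l)}\Big)+\zeta,\qquad
\theta^{(l+1)}=\calK\calD(y^{(l)}),
\end{equation}
where $\calD$ acts on each component. This is iterative thresholding \cite{BD} with $\calD$ in place of the threshold. Stop at $l=\lceil\log n\rceil$. If $\log p>Q^2$, set $\hat\theta=\theta^{(l)}$.

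If $\log p\le Q^2$, the intercepts (coefficients with $k=0$) are treated separately. Let $y=y^{(l)}$. The coefficients of $\hat\theta$ with $k\ge1$ are obtained by deleting the intercepts of $\calD(y)$ and applying $\calK$. If $|y_{j0}|$ is the $i$-th largest of $|y_{10}|,\dots,|y_{p0}|$, set
\begin{equation}\label{inter}
\hat\theta_{j0}={\rm sign}(y_{j0})\,(|y_{j0}|-\gamma_i)_+\,\II(i\le2\aleph),\qquad \gamma_i=3+\sqrt{2\log(e^2p/i)} .
\end{equation}
Rank dependent thresholds of this kind come from \cite{ABDJ,SC}.

Finally, $\hat\ba$ is the projection of $\hat\eps\hat\theta$ onto the Euclidean ball of radius $n$, and $\hat f_j=\sum_{k\le L}\hat a_{jk}\phi_k$. Apart from the data and the basis, the estimator uses only $\sigma$ and $L$. Averaging over $\zeta$ removes the randomization without increasing the risk.

\subsection{Lower bounds for the risk}

Let $\calM=\calM(r,\nu,A)$ be the set of sequences $(\pi_k)_{0\le k\le n}$ of laws on $\RR$ with finite second moments such that
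\begin{equation}\label{mom}
\sum_k(k+1)^{\nu r'}\int|x|^\nu\,d\pi_k(x)\le A^\nu .
\end{equation}
Define
$$
P=\sup_{\calM}\sum_k\mmse(\pi_k),\qquad
H(x)=\sup\Big\{\sum_kV(\pi_k):\ (\pi_k)\in\calM,\ \sum_kD(\pi_k)\le x\Big\}.
$$
For a noise level $\eps$, let $P_i$ and $H_i$ correspond to $(r_i,\nu_i,C_i/\eps)$, and put
\begin{equation}\label{Delta}
\Delta(\eps)=\eps^2\Big[2s_0\lambda+\sum_{i=1}^s\max\{P_i,H_i(\lambda)\}\Big].
\end{equation}
Below, $\omega\in[1/K,K]$ and $\eps_\omega=\sigma/\sqrt{n\omega}$.

\begin{theorem}\label{th:low}
Let (A0)--(A5) hold, and let $\bOm(t)_{jj}\le\omega$ for all $j$ and $t$. Then
$$
\inf_{\tilde\bof}\sup_{\bof\in\calF}\EE\|\tilde\bof-\bof\|_2^2\ge(1-o(1))\,\Delta(\eps_\omega).
$$
The infimum includes estimators which know the law of the design and all parameters of $\calF$.
\end{theorem}

\subsection{Adaptive estimation and upper bounds for the risk}

The following lemma ensures that \eqref{decor} has a good solution once $n$ is nearly linear in the sparsity.

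\begin{lemma}\label{lem:design}
Let (A1) and (A2) hold, $p\ge2$, $L\ge1$ and $mL\log p\le n/\log^4n$. With probability at least $1-n^{-10}$,
$$
\|\bB^T\bB-\EE\bB^T\bB\|_{[m]}\le C\log n\,\sqrt{mL\log p/n}.
$$
\end{lemma}

\begin{theorem}\label{th:up}
Let (A0)--(A5) hold, and let $\bOm(t)\succeq\omega\bI$ for all $t$. Then the estimator of Section~\ref{sec:est} satisfies
$$
\sup_{\bof\in\calF}\EE\|\hat\bof-\bof\|_2^2\le(1+o(1))\,\Delta(\eps_\omega).
$$
The same bound is attained in time polynomial in $n$ and $p$ if either $\bOm(\cdot)$ is known or $s_*^2L\log p\le n^{1-c_0}$.
\end{theorem}

Isotropic designs satisfy the conditions of both theorems. The design with uniform $t$ and independent $\bW\sim N(0,\omega\bI)$ is isotropic and satisfies (A2). We obtain the following.

\begin{corollary}\label{cor}
Let (A0)--(A5) hold. For every isotropic design with $\bOm\equiv\omega\bI$,
$$
\inf_{\tilde\bof}\sup_{\bof\in\calF}\EE\|\tilde\bof-\bof\|_2^2
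=(1+o(1))\,\frac{\sigma^2}{n\omega}\Big[2s_0\lambda+\sum_{i=1}^s\max\{P_i,H_i(\lambda)\}\Big].
$$
The same formula holds if the supremum is also taken over all designs satisfying (A2) and $\bOm(t)\succeq\omega\bI$. In both cases $\hat\bof$ is asymptotically minimax, simultaneously for all $\omega$, $s$, $s_0$ and $(r_i,\nu_i,C_i)_{i\le s}$.
\end{corollary}

\section{Examples and discussion}\label{sec:ex}

\subsection{Examples}

\begin{example}{\bf Gaussian and Bernoulli dictionaries.}
{\rm Let $t$ be uniform, and let $\bW$ be independent of $t$ with independent standard Gaussian or symmetric Bernoulli entries. Corollary~\ref{cor} applies with $\omega=1$. By Lemma~\ref{lem:var}(ii) below, the $i$-th summand is $(1+o(1))P_i$ if $\lambda/P_i\to0$, and $(2+o(1))\lambda$ if $\lambda/P_i\to\infty$. Both regimes can occur in the same model.}
\end{example}

\begin{example}{\bf Sobolev classes and the phase transition.}
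{\rm Take an isotropic design and $s_0=0$. Let $\nu_i=2$, $C_i=C_a$ and $r_i=r$ for all $i$, with $r\ge1/2$ fixed. Put $N=(C_a^2n\omega/\sigma^2)^{1/(2r+1)}$, and suppose that $(\log p)/N\to x\in[0,\infty)$. Then the minimax risk is
\begin{equation}\label{sob}
(1+o(1))\,\frac{\sigma^2sN}{n\omega}\,\max\{P_r^\circ,H_r^\circ(x)\},\qquad
P_r^\circ=(2r+1)^{\frac1{2r+1}}\Big(\frac r{r+1}\Big)^{\frac{2r}{2r+1}} .
\end{equation}
Here $P_r^\circ$ is Pinsker's constant, $H_r^\circ(0)=0$, and the graph of $H_r^\circ$ is parametrized by $a\in(0,1)$:
\begin{gather*}
v_a(u)=\frac{a(1-u^{2r})_+}{1-a(1-u^{2r})_+},\qquad
\beta_a=\Big(\int_0^1u^{2r}v_a(u)\,du\Big)^{-\frac1{2r+1}},\\
x=\frac{\beta_a}2\int_0^1\big(v_a-\log(1+v_a)\big),\qquad H_r^\circ(x)=\beta_a\int_0^1v_a .
\end{gather*}

To derive this, note that for a given second moment $v_k$ the centered Gaussian law maximizes both $\mmse$ and $I$. Thus $P$ is the maximum of $\sum v_k/(1+v_k)$ subject to $\sum(k+1)^{2r}v_k\le N^{2r+1}$, which is $(1+o(1))NP_r^\circ$ by \cite{Pinsker}. Likewise, $H(\lambda)$ is the maximum of $\sum v_k$ under the additional constraint $\sum(v_k-\log(1+v_k))\le2\lambda$. The sequence $v_k=v_a((k+1)/(\beta_aN))$ maximizes the concave Lagrangian
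$$
\sum_k\Big[v_k-a^{-1}\big(v_k-\log(1+v_k)\big)-\Big(\frac{k+1}{\beta_aN}\Big)^{2r}v_k\Big].
$$
By convergence of Riemann sums, it meets both constraints with equality up to factors $1+o(1)$. Such factors change $H$ by a factor $1+o(1)$, see \eqref{mix}. The value $x$ is continuous in $a$ and tends to $0$ and $\infty$ at the endpoints, so every $x>0$ is covered. The case $x=0$ follows from Lemma~\ref{lem:var}(ii). This proves \eqref{sob}.

The function $H_r^\circ$ is concave, as a limit of concave functions. It tends to $0$ as $x\to0$ and is at least $2x$. Hence there is a unique $x_r>0$ with $H_r^\circ(x_r)=P_r^\circ$. {\it The risk per function equals Pinsker's risk for a single function if and only if $x\le x_r$.} Numerically, $P_1^\circ\approx0.909$ and $x_1\approx0.080$.

For $0<x\le x_r$ the constant in \eqref{sob} is below the sum $P_r^\circ+2x$ of the two classical constants. For large $x$ it is above this sum, since letting $a\to1$ gives
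$$
\lim_{x\to\infty}\big(H_r^\circ(x)-2x\big)=(2r+2)^{2r/(2r+1)}P_r^\circ>P_r^\circ .
$$}
\end{example}

\begin{example}{\bf Sparse additive model.}
{\rm Let $Y=\sum_jf_j(X^{(j)})+\sigma\xi$, where the $X^{(j)}$ are pairwise independent and uniform on $[0,1]$. Let $\int f_j=0$ and $s_0=0$, let the basis be bounded by $C_\phi$, and keep (A0), (A1) and (A3)--(A5). Then the minimax risk is $(1+o(1))\Delta(\sigma/\sqrt n)$, and it is attained adaptively in polynomial time. In particular, \eqref{sob} holds with $\omega=1$.

Indeed, let $\bB$ have entries $n^{-1/2}\phi_k(X_i^{(j)})$, $1\le k\le L$. It samples a bounded orthonormal system. By \cite[Theorem 12.32]{FR}, with probability at least $1-n^{-10}$,
$$
\|\bB^T\bB-\bI\|_{[m]}\le C\log^2n\sqrt{mL\log p/n}
$$
whenever the right side is at most one. This replaces Lemma~\ref{lem:design} and allows $\bZ=\bB$. Also $\EE\|\brho\|^2=\sum_j\sum_{k>L}a_{jk}^2$. The proofs use nothing else about the design, and their priors for time dependent coefficients have zero intercept. In the estimator, omit the block $\{0\}$ and take $\hat\theta=\theta^{(l)}$ for all $p$.}
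\end{example}

\subsection{Discussion}

The maximum in \eqref{Delta} reflects an all-or-nothing behavior. A function whose divergence from noise exceeds $\lambda$ is located correctly, and is then estimated as if its position were known. Below this level a suitably randomized function cannot be located, and all its energy is lost. By \eqref{DVI}, this energy can reach $2\lambda$ plus twice the information carried by the function. This is the source of the interaction between selection and smoothing.

The results are asymptotic, and the scales $\tau,M,Q$ were chosen to shorten the proofs rather than for practical use. For one fixed correlated design, Theorems~\ref{th:low} and \ref{th:up} apply with different values of $\omega$, and we do not determine the exact risk. We also leave open non-Gaussian noise and sample sizes below (A5).

\section{Proofs}\label{sec:proofs}

Throughout, $(r,\nu)$ satisfies (A3) and $c\sqrt n\le A\le C\sqrt n$. We write
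$$
N=A^{2/(2r+1)},\qquad N_1=NM^{1/10},\qquad R=\max\{P,H(\lambda)\}.
$$
Then $A^\nu=N^{1+\nu r'}$ and $N\ge n^c$. By (A5), $N_1\le L$, $L=o(n)$ and $\lambda=o(n)$. Lemmas~\ref{lem:var}--\ref{lem:inter} are stated and proved in Section~\ref{sec:supp}.

For $u\in[0,1]$, {\it thinning by $u$} replaces $\pi$ by $\pi^u=u\pi+(1-u)\delta_0$. It multiplies all moments by $u$. Since $\mmse$ is concave and $D$ is convex,
\begin{equation}\label{mix}
\mmse(\pi^u)\ge u\,\mmse(\pi),\qquad D(\pi^u)\le uD(\pi).
\end{equation}

\subsection{Proofs of the lower bounds for the risk}

{\bf Proof of Theorem~\ref{th:low}.} Fix $\eta\in(0,1/4)$. In this proof $o(1)$ may depend on $\eta$. We have $\EE\bB_j^T\bB_j\preceq\omega\bI$. So, by Lemma~\ref{lem:design}, $\max_j\|\bB_j\|^2\le(1+\eta)\omega$ with probability $1-o(1)$. Condition on such a design.

Choose $s_*$ disjoint groups of $\lfloor p/s_*\rfloor\ge e^\lambda/2$ indices, one for each function in (A0). Independently in each group, place the function at a uniformly chosen index $j^*$. Give it the coefficients $(1+\eta)^{-1/2}\eps_\omega\theta$, where $\theta\in\RR^{L+1}$ is random. For $i\le s$, it lies in $\mathcal B(r_i,\nu_i,C_i)$ if
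$$
\theta\in\Theta=\Big\{\theta:\ \sum_k(k+1)^{\nu r'}|\theta_k|^\nu\le A^\nu\Big\},\qquad (r,\nu,A)=(r_i,\nu_i,C_i/\eps_\omega).
$$

The Bayes risk is a sum over the groups. To bound one term from below, reveal all other groups. The remaining data are $\bU_{j^*}\theta+\bxi$, where the matrices $\bU_j$ are known and $\|\bU_j\|\le1$. Given $j^*=j$, they have the law of
\begin{equation}\label{simul}
\bU_j(\theta+z)+(\bI-\bU_j\bU_j^T)^{1/2}\bxi',
\end{equation}
with independent standard Gaussian vectors $z,\bxi'$. Hence they are a randomized function of $\theta+z$. We show that the Bayes risk of a group, in the units of $\theta$, is at least $(1-C\eta)R$ for $i\le s$, and at least $(1-C\eta)2\lambda$ for $i>s$. The theorem follows by letting $\eta\to0$.

\medskip{\it Case 1: $i\le s$ and $H(\lambda)\le(1+2\eta)P$.} Take a sequence within $1$ of the supremum defining $P$, and thin it by $1-\eta$. Truncate it as in Lemma~\ref{lem:trunc}. The result $(\pi_k')$ satisfies $\sum\mmse(\pi_k')\ge(1-\eta-o(1))P$. Let $\Pi=\bigotimes_k\pi_k'$.

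Under $\Pi$, the sum defining $\Theta$ has mean at most $(1-\eta)A^\nu$. Its terms are independent and at most $N_1^{\nu r'}\tau^\nu\le A^\nu M^C/N$. By Chebyshev's inequality,
\begin{equation}\label{out}
\Pi(\Theta^c)\le M^C/N .
\end{equation}
Use the prior $\Pi(\cdot\mid\Theta)$ and reveal $j^*$. By \eqref{simul}, it suffices to bound the Bayes risk given $\theta+z$. The Bayes rule has at most $N_1$ nonzero coordinates, all in $[-\tau,\tau]$. Evaluating this rule under $\Pi$ shows that the Bayes risk is at least
$$
\sum_k\mmse(\pi'_k)-4\tau^2N_1\Pi(\Theta^c)\ge(1-\eta-o(1))P .
$$

\medskip{\it Case 2: $i\le s$ and $H(\lambda)>(1+2\eta)P$.} Lemma~\ref{lem:var}(ii) gives $\lambda\ge c\eta^2N$. Together with Lemma~\ref{lem:trunc}, it also gives $H(\lambda)=o(n)$. Take a sequence within $1$ of the supremum defining $H(\lambda)$, thin it by $1-\eta$, and truncate it. Then replace $\pi_1'=\delta_0$ by $\delta_u$, where $u^2=o(n)$ is the second moment lost in the truncation. By \eqref{DVI} and Lemma~\ref{lem:trunc},
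$$
\sum_kV(\pi_k')\ge(1-\eta)(H(\lambda)-1),\qquad \sum_kD(\pi_k')\le(1-\eta+o(1))\lambda .
$$
In particular $u^2=2D(\delta_u)\le2\lambda$. The new coordinate adds $o(A^\nu)$ to the sum defining $\Theta$, so \eqref{out} holds for $\Pi=\bigotimes\pi_k'$. Conditioning on $\Theta$ therefore changes probabilities by $o(1)$, and we may compute them under $\Pi$.

Let $\ell$ be the log-likelihood ratio of the law of $\theta+z$ to that of $z$. The variable $\ell(\theta+z)$ is a sum of independent terms with total mean $\sum D(\pi_k')$. The term $k=1$ has variance $u^2$. There are at most $N_1$ other nonzero terms, each bounded by $\tau|\theta_k+z_k|+\tau^2/2$ in absolute value. The total variance is at most $2\lambda+CN_1\tau^4=o(\lambda^2)$. Also ${\rm Var}\|\theta\|^2\le N_1\tau^4$. Hence, with probability $1-o(1)$,
\begin{equation}\label{conc}
\ell(\theta+z)\le(1-\eta/2)\lambda,\qquad\|\theta\|^2\ge(1-2\eta)H(\lambda).
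\end{equation}

Let $\tilde\theta=(\tilde\theta_j)$ be any estimator for the group, and form the list
$$
\mathcal L=\{j:\ \|\tilde\theta_j\|\ge\eta\|\tilde\theta\|/4>0\},\qquad|\mathcal L|\le16/\eta^2 .
$$
If the loss is at most $(1-\eta)\|\theta\|^2$ and $\theta\ne0$, then $\|\tilde\theta_{j^*}\|\ge\eta\|\theta\|/2$ and $\|\tilde\theta\|\le2\|\theta\|$. Thus $j^*\in\mathcal L$.

We now change measure, as in the converse to the channel coding theorem \cite{VH}. Let $\PP_0$ be the law of the data when $\theta=0$, which does not depend on $j^*$. By \eqref{simul} and \eqref{conc},
$$
\PP(j\in\mathcal L\mid j^*=j)\le o(1)+e^{(1-\eta/2)\lambda}\,\PP_0(j\in\mathcal L).
$$
Averaging over $j$ gives $\PP(j^*\in\mathcal L)\le o(1)+32\eta^{-2}e^{-\eta\lambda/2}=o(1)$. So the loss exceeds $(1-3\eta)H(\lambda)$ with probability $1-o(1)$.

\medskip{\it Case 3: $i>s$.} Take $\theta=(\sqrt{2(1-\eta)\lambda},0,\dots,0)$, which is admissible since $\lambda=o(n)$. Then $\ell(\theta+z)$ has mean $(1-\eta)\lambda$ and variance at most $2\lambda$. The list argument applies unchanged. $\square$

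\subsection{Proofs of the upper bounds for the risk}

{\bf Proof of Theorem~\ref{th:up}.}

\medskip{\it Step 1: the design.} Let $\bZ_0$ have rows $n^{-1/2}((\bOm(t_i)^{-1}\bW_i)\otimes\bphi(t_i))^T$. By orthonormality of the basis,
$$
\EE\bZ_0^T\bB=\bI,\qquad\EE\bZ_0^T\bZ_0=\int_0^1\bOm(t)^{-1}\otimes\bphi(t)\bphi(t)^T\,dt\preceq\omega^{-1}\bI .
$$
The vector $(\bW,\bOm(t)^{-1}\bW)\in\RR^{2p}$ satisfies (A2) with a larger constant. Apply Lemma~\ref{lem:design} to it with $m=12\aleph$. With probability at least $1-n^{-10}$, both $\bZ_0^T\bB-\bI$ and $\bU=\bZ_0^T\bZ_0-\EE\bZ_0^T\bZ_0$ have norm $\|\cdot\|_{[6\aleph]}$ at most $CQ^{-7/2}\log n=o(\delta)$, and $\max_j\|\bB_j\|\le C$.

On this event \eqref{decor} is solved by $\bZ_0$, $v^2=\omega^{-1}+\delta$, and the matrix $\bE$ obtained from $v^{-2}\bU$ by setting its diagonal submatrices to zero. Every solution has $1-\delta\le\|\bZ_j\|\|\bB_j\|\le Cv$. Therefore
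$$
c/\sqrt n\le\hat\eps\le(1+o(1))\eps_\omega .
$$

If $\bOm(\cdot)$ is known, we use this explicit solution. Otherwise, when $s_*^2L\log p\le n^{1-c_0}$, we replace $\aleph$ by $\lfloor\sqrt\aleph\rfloor$. We also replace $\|\bU\|_{[m]}$ in \eqref{decor} by its upper bound $m\max_{j,j'}\|\bU_{jj'}\|$. Lemma~\ref{lem:design} with $m=4$ shows that the same triple is feasible, with slack. By a Schur complement, the problem is now a semidefinite program in $(\bZ,v^2,v^2\bE)$. All other steps take polynomial time. In every version $\aleph\ge s_*$.

\medskip{\it Step 2: one component.} Fix a design as in Step 1, and put $\theta=\ba/\hat\eps$. Let $R_i$ be the value of $R$ for $(r_i,\nu_i,C_i/\hat\eps)$, and let $S=\{j_1,\dots,j_{s_*}\}$. By \eqref{matr} and \eqref{iter}, $y^{(l)}=\theta+z+e^{(l)}$, where
$$
z=v^{-1}\bZ^T\bxi+\zeta\sim N(0,\bI+\bE),\qquad
e^{(l)}=(\bZ^T\bB-\bI)(\theta-\theta^{(l)})+\bZ^T\brho/\hat\eps .
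$$
Each $z_j$ is standard Gaussian. With $\beta=2v\|\brho\|/\hat\eps$, \eqref{decor} gives
\begin{equation}\label{ebound}
\bar e_l:=\max_{|\Lambda|\le3\aleph}\|e^{(l)}_\Lambda\|\le\delta\|\theta^{(l)}-\theta\|+\beta .
\end{equation}

We claim that, with probability $1-O(n^{-10})$, for all $j$ and all $e\in\RR^{L+1}$,
\begin{equation}\label{one}
\|\calD(\theta_j+z_j+e)-\theta_j\|\le Q\|e\|+(1+o(1))\times
\begin{cases}
\sqrt{R_i},&j=j_i,\ i\le s,\\
\sqrt{2(\log p+Q)},&j=j_i,\ i>s,\\
0,&j\notin S.
\end{cases}
\end{equation}
The last case is Lemma~\ref{lem:null} and a union bound. For $j\in S$ we work on the event $z_j\in\calZ(\theta_j)$ of Lemma~\ref{lem:signal}.

Let $j=j_i$ with $i\le s$. The blocks meeting $\{k+1\le N_1\}$ have total size at most $2N_1$. Hence Lemma~\ref{lem:tail}, applied to point masses, gives $\Rem(\theta_j)\le N\tau^{-c}$. Let $G_b$ be the empirical law of the entries of $\theta_j$ in block $b$. Put $\pi_k=G_b$ for $k\in b$, and $\pi_k=\delta_0$ for $k>L$. The weights in \eqref{mom} vary by a factor $1+o(1)$ within a block. So Lemma~\ref{lem:var}(i) yields
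\begin{equation}\label{emp}
\sum_bm_b\,\mmse(G_b)\le(1+o(1))P,\qquad\|\theta_j\|^2\le(1+o(1))\,H\Big(\sum_bm_bD(G_b)\Big).
\end{equation}
If the component is selected, \eqref{one} follows from Lemma~\ref{lem:signal}(a) and $P\ge cN\ge n^c$.

If it is not selected, the error is $\|\theta_j\|$. Since $\log p\le\lambda+\log n$, Lemma~\ref{lem:signal}(c) gives $\sum_bm_bD(G_b)\le\lambda+x$, where
$$
x=\lambda/M+2\|\theta_j\|^2/\tau+N\tau^{-c}+M^C\|e\|^2 .
$$
Combine \eqref{emp} with Lemma~\ref{lem:var}(iii) for $\eta=1/\log n$. As $R_i\ge c(N+\lambda)$, we get
$$
\|\theta_j\|^2\le(1+o(1))R_i+o(1)\|\theta_j\|^2+M^C\|e\|^2 ,
$$
which again gives \eqref{one}.

For $i>s$ we have $\mmse(G_b)=0$ for all $b$, $\sum_bm_bD(G_b)=\theta_{j0}^2/2$ and $\Rem(\theta_j)\le M$. If the component is selected, its error is at most $M^C(1+\|e\|)$. If not, Lemma~\ref{lem:signal}(c) gives $\theta_{j0}^2\le(2+o(1))(\log p+Q)+M^C\|e\|^2$. This proves \eqref{one}.

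\medskip{\it Step 3: the iteration.} For any vector $x$, let $F$ be the set of components outside $S$ kept by $\calK$. If $\calK$ drops a component of $S$, then $|F|\ge\aleph\ge|S|$. So the dropped components of $S$ have total norm at most $\|x_F\|$, and
\begin{equation}\label{keep}
\|\calK x-\theta\|\le\|x_S-\theta_S\|+2\|x_F\| .
\end{equation}
Put $\Psi^2=\sum_iR_i+2s_0(\log p+Q)$. By \eqref{ebound}, \eqref{one}, \eqref{keep} and Minkowski's inequality,
$$
\|\theta^{(l+1)}-\theta\|\le(1+o(1))\Psi+3Q\big(\delta\|\theta^{(l)}-\theta\|+\beta\big).
$$
Since $3Q\delta\le1/Q$ and $\|\theta\|\le Cn$, at $l=\lceil\log n\rceil$ we have $\|\theta^{(l)}-\theta\|\le(1+o(1))\Psi+4Q\beta$.

Put $\Psi_*^2=\sum_iR_i+2s_0\lambda=\Delta(\hat\eps)/\hat\eps^2$. We show that
\begin{equation}\label{final}
\|\hat\theta-\theta\|\le(1+o(1))\Psi_*+CQ\beta .
\end{equation}
If $\log p>Q^2$, then $\Psi=(1+o(1))\Psi_*$, and we are done.

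If $\log p\le Q^2$, then $\Psi\le CQ\Psi_*$, so $Q\bar e_l\le o(1)\Psi_*+2Q\beta$. Consider first the coefficients with $k\ge1$. Use \eqref{keep} with Lemma~\ref{lem:signal}(b) for the constant components and \eqref{one} for the others. Their total error is at most $(1+o(1))(\sum_iR_i)^{1/2}+3Q\bar e_l$. By Lemma~\ref{lem:inter}, outside an event of probability $n^{-10}$, the error of the intercepts is at most $(1+o(1))(2s_*\lambda)^{1/2}+C\log^2n+3\bar e_l$. Since $s\lambda+\log^4n=o(\sum_iR_i)$, Minkowski's inequality gives \eqref{final}.

\medskip{\it Step 4: the risk.} For a fixed prior on the unscaled coefficients, more noise increases the Bayes risk and decreases the divergence from pure noise. Hence $\Delta(\eps)$ is nondecreasing. Also $\Delta(\eps)/\eps^2$ is nonincreasing, because the sets $\calM$ shrink. It follows that $\Delta(\hat\eps)\le(1+o(1))\Delta(\eps_\omega)$. By \eqref{final}, with probability $1-O(n^{-10})$,
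$$
\|\hat\ba-\ba\|\le(1+o(1))\Delta(\eps_\omega)^{1/2}+CQ\|\brho\| .
$$
On the complement, $\|\hat\ba-\ba\|\le2n$. Finally, (A2), (A5), Lemma~\ref{lem:tail} and $P\ge cN$ give
$$
\EE\|\brho\|^2+\sum_j\sum_{k>L}a_{jk}^2\le C\sum_{i\le s}L^{-2r_i^*}\le n^{-c}\Delta(\eps_\omega).
$$
Taking expectations completes the proof. $\square$

\subsection{Proof of Lemma \ref{lem:design}}

We may assume $m\le p$. For a unit vector $x$ supported on a set $\Lambda$ of $m$ components, let $F_i(x)=\langle\bW_i\otimes\bphi(t_i),x\rangle^2$. By (A1) and (A2),
$$
\EE F_i(x)\le C,\qquad \EE F_i(x)^2\le CL,\qquad\PP(F_i(x)>w)\le2e^{-cw/L}.
$$
Put $\Gamma=C'L\log n$ with $C'$ large, and $u=m\log p+\log^2n$. Split $F_i=\min(F_i,\Gamma)+(F_i-\Gamma)_+$.

For the first part, fix $\Lambda$. Rudelson's inequality \cite{Rudelson} states that, for independent random signs $\epsilon_i$,
$$
\EE\Big\|\sum_{i\le n}\epsilon_ix_ix_i^T\Big\|\le C\sqrt{\log n}\,\max_i\|x_i\|\,\Big\|\sum_ix_ix_i^T\Big\|^{1/2}.
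$$
Take $x_i=(\bW_i)_\Lambda\otimes\bphi(t_i)$, for which $\EE\max_i\|x_i\|^2\le CmL\log n$. Symmetrization first gives $\EE\|\bB_\Lambda\|^2\le C$. With the contraction principle it then gives
$$
\EE\sup_x\Big|\frac1n\sum_i\big(\min(F_i(x),\Gamma)-\EE\min(F_i(x),\Gamma)\big)\Big|\le C\log n\sqrt{mL/n}.
$$
By Talagrand's inequality \cite{Bousquet}, with probability at least $1-e^{-u}$ the supremum is at most twice its mean plus $C(\sqrt{Lu/n}+\Gamma u/n)$. Take a union bound over the at most $p^m$ sets $\Lambda$.

For the second part, $\EE(F_i-\Gamma)_+\le1/n$. For $\mathcal I\subset\{1,\dots,n\}$, let $\bX$ be the matrix with rows $(\bW_i)_\Lambda^T$, $i\in\mathcal I$. The Gram matrix of $(x_i)_{i\in\mathcal I}$ is the entrywise product of $\bX\bX^T$ and the Gram matrix of the $\bphi(t_i)$. Schur's inequality therefore gives $\sum_{i\in\mathcal I}F_i(x)\le CL\|\bX\|^2$.

For a fixed unit vector $h$, (A2) gives $\PP(\|\bX h\|^2>K^2w)\le2^{|\mathcal I|}e^{-w}$. Take a union bound over $\mathcal I$, $\Lambda$ and a $1/2$-net of $5^m$ unit vectors. With probability at least $1-e^{-\log^2n}$, we get $\|\bX\|^2\le C(|\mathcal I|\log n+u)$ for all $\mathcal I$ and $\Lambda$. Choosing $\mathcal I=\{i:F_i(x)>\Gamma\}$ yields $\sum_i(F_i(x)-\Gamma)_+\le CLu$.

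Under the assumed bound on $mL\log p$, all these contributions are at most $C\log n\sqrt{mL\log p/n}$. $\square$

\subsection{Proofs of supplementary lemmas}\label{sec:supp}

\begin{lemma}\label{lem:var}
Let $\eta\in(0,1)$ and $x\ge0$.

(i) If $(\pi_k)$ satisfies \eqref{mom} with $\kappa A^\nu$ in place of $A^\nu$, $\kappa\ge1$, then $\sum\mmse(\pi_k)\le\kappa P$ and $\sum V(\pi_k)\le\kappa H(\sum D(\pi_k))$.

(ii) $P\ge cN$, $\ H(\lambda)\ge2\lambda$, and $H(x)\le(1+\eta)P+2(1+1/\eta)x$. The last bound holds for all $\eta>0$.

(iii) $H(\lambda+x)\le(1+\eta)R+8x/\eta^2$.
\end{lemma}

{\bf Proof.} Part (i) follows from \eqref{mix}, by thinning by $1/\kappa$.

For the first bound in (ii), take random signs in the coordinates with $k+1\le N$. For the second, take $\pi_0=\delta_{\sqrt{2\lambda}}$. For the third, let $\theta\sim\pi$, and let $m(u)$ be the Bayes risk of estimating $\theta$ from $\sqrt u\,\theta+z$. This function is nonincreasing and at most $V(\pi)$. The identity $2I(\pi)=\int_0^1m(u)\,du$ of \cite{GSV} and \eqref{DVI} give
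$$
2D(\pi)=\int_0^1(V(\pi)-m(w))\,dw\ge(1-u)(V(\pi)-m(u)).
$$
Now $u\,m(u)$ is the $\mmse$ of the law of $\sqrt u\,\theta$, and this scaling preserves $\calM$. Summing over $k$ gives $H(x)\le P/u+2x/(1-u)$. Take $u=1/(1+\eta)$.

In (iii), if $x\le\eta\lambda$, thinning gives $H(\lambda+x)\le(1+\eta)H(\lambda)$. Otherwise $\lambda+x\le2x/\eta$, and we use (ii). $\square$

\begin{lemma}\label{lem:tail}
If $(\pi_k)\in\calM$ and $\theta_k\sim\pi_k$, then
$$
\sum_k\PP(|\theta_k|>\tau/4)\le N\tau^{-c},\qquad\sum_{k+1>N_1}\EE\min(\theta_k^2,\tau^2)\le NM^{-c}.
$$
Every function in $\mathcal B(r,\nu,C_a)$ satisfies $\sum_{k>L}a_k^2\le CC_a^2L^{-2r^*}$.
\end{lemma}

{\bf Proof.} For any $u>0$, the first sum is at most $u+(4A/\tau)^\nu u^{-\nu r'}$. Take $u=N\tau^{-2/(2r+1)}$.

If $\nu\le2$, then $\min(\theta^2,\tau^2)\le\tau^{2-\nu}|\theta|^\nu$, so the second sum is at most $\tau^{2-\nu}N(N_1/N)^{-\nu r'}$. If $\nu>2$, H\"older's inequality bounds it by $CA^2N_1^{-2r}=CN(N_1/N)^{-2r}$.

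The last claim follows from the same H\"older inequality if $\nu>2$. If $\nu\le2$, bound the $\ell_2$ norm by the $\ell_\nu$ norm. $\square$

\medskip
We shall use an elementary property of hard thresholding. If $y=\theta+z+e$ are real numbers with $|z|\le\tau/2$, then
\begin{equation}\label{hard}
|y\,\II(|y|>\tau)-\theta|\le2\min(|\theta|,\tau)+2|e| .
\end{equation}
Indeed, $|y|\le\tau$ implies $|\theta|\le2\tau+|e|$, and $|y|>\tau$ implies $|z|\le\min(|\theta|,\tau)+|e|$.

\begin{lemma}\label{lem:trunc}
Let $(\pi_k)\in\calM$. Let $\pi'_k$ be the law of $\theta_k\II(|\theta_k|\le\tau)$ if $3\le k+1\le N_1$, and $\delta_0$ otherwise. Then $\sum\mmse(\pi_k)\le\sum\mmse(\pi_k')+o(N)$. In particular $P\le2N_1$. If $\sum V(\pi_k)\le n$, then also $\sum I(\pi_k)\le\sum I(\pi_k')+o(N)$.
\end{lemma}

{\bf Proof.} The coordinates $k=0,1$ contribute $O(\log n)$ to both sums. For $k+1>N_1$, hard thresholding and \eqref{hard} give $\mmse(\pi_k)\le4\EE\min(\theta_k^2,\tau^2)+n^{-2}$.

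For the remaining $k$, estimate $\theta$ by the Bayes rule for $\pi_k'$ if $|y|\le\tau/2$, and by $y$ otherwise. For $|\theta|\le\tau/4$, the risk exceeds that of the Bayes rule by at most $n^{-2}$. For $|\theta|\le\tau$, it exceeds it by at most $1$. For $|\theta|>\tau$, the risk is at most $1+4\theta^2\PP(|z|>|\theta|/2)\le2$. Thus
$$
\mmse(\pi_k)\le\mmse(\pi_k')+2\PP(|\theta_k|>\tau/4)+n^{-2}.
$$
Lemma~\ref{lem:tail} gives the first claim.

For the second, let $\alpha_k=\PP(|\theta_k|>\tau)$, and let $\pi_k''$ be the law of $\theta_k\II(|\theta_k|\le\tau)$. Condition on $\II(|\theta_k|>\tau)$, and use the concavity of $I$ and the bound $I\le\frac12\log(1+V)$. This gives
$$
I(\pi_k)\le I(\pi_k'')+\alpha_k\log\frac e{\alpha_k}+\frac{\alpha_k}2\log\Big(1+\frac n{\alpha_k}\Big)\le I(\pi_k'')+C\alpha_k\log n+\frac1n .
$$
For $k+1>N_1$ use $I(\pi_k'')\le\EE\min(\theta_k^2,\tau^2)$, and apply Lemma~\ref{lem:tail}. $\square$

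\medskip
For $\theta\in\RR^{L+1}$, let $G_b$ be the empirical law of $(\theta_k)_{k\in b}$. Put $E_b=\sum_{k\in b}\min(\theta_k^2,\tau^2)$ and $n_b=|\{k\in b:|\theta_k|>\tau/2\}|$, and
$$
\Rem(\theta)=\sum_b\big[\tau\min(E_b,m_bM^{-1/5})+n_b\log^2n\big].
$$

\begin{lemma}\label{lem:signal}
For every $\theta\in\RR^{L+1}$ there is a closed set $\calZ(\theta)$ of standard Gaussian measure at least $1-n^{-20}$ with the following property. For all $z\in\calZ(\theta)$ and all $e$, the vector $y=\theta+z+e$ satisfies

(a) $\|\calS(y)-\theta\|\le\big(\sum_bm_b\,\mmse(G_b)\big)^{1/2}+C\,\Rem(\theta)^{1/2}+M^C(1+\|e\|)$;

(b) $\|\calS(y)_b\|\le M^C\|e_b\|$ for each block with $\theta_b=0$;

(c) $T(y)\ge\sum_bm_bD(G_b)-2\|\theta\|^2/\tau-C\,\Rem(\theta)-M^C(1+\|e\|^2)$.
\end{lemma}

{\bf Proof.} There are at most $3\log^2n$ blocks, so it suffices to prove the bounds for one block and then sum, using Minkowski's inequality in (a). We restrict all vectors to the block $b$. We write $\mathcal E$ for any quantity bounded by $M^C(1+\|e\|^2)$.

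Let $h$ be the density of $G_b*N(0,1)$. Then $h\le(2\pi)^{-1/2}$ and $|h'|,|h''|\le1$. Put $\varrho=M^{-1/4}$ and $\psi=h'/(h+\varrho)$. Then $|\psi|\le M^{1/4}$ and $|\psi'|\le2M^{1/2}$.

Define $\calZ(\theta)$ by the following requirements in every block. First, $\max_k|z_k|\le\log n$ and $|\langle\theta,z\rangle|\le\|\theta\|\log n$. Second, the sum over $k\in b$ of each of
$$
\chi_x(\theta_k+z_k),\quad\min((\theta_k+z_k)^2,\tau^2),\quad\min(z_k^2,M^2),\quad\min((z_k+\psi(\theta_k+z_k))^2,M^2)
$$
is within $M^3\sqrt m$ of its mean. Note that $M^3\sqrt m\le m/M+M^7$. The probability bound follows from Gaussian tails and Hoeffding's inequality.

Let $\bar q_x=\int\chi_xh$ and $d=\max_x|\hat q_x(y)-\bar q_x|$. The functions $\chi_x$ are $M$-Lipschitz, so
\begin{equation}\label{hist}
d\le(M^3+M\|e\|)/\sqrt m,\qquad md^2\le\mathcal E .
\end{equation}

{\it The pretest.} When $e=0$, the mean of the left side of \eqref{dense} lies between $E_b/5-1$ and $E_b$. To see this, note that $\EE\min((\theta_k+z_k)^2,\tau^2)-1$ increases with $|\theta_k|$, is at most $\min(\theta_k^2,\tau^2)$, and is at least $\theta_k^2-n^{-2}$ for $|\theta_k|\le\tau/2$. The actual value differs from this mean by at most
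$$
M^3\sqrt m+2\tau\sqrt m\|e\|\le2m/M+M^7+M\tau^2\|e\|^2 .
$$
Hence a block which is not dense has $E_b\le CmM^{-1/5}+\mathcal E$. A dense block has $mM^{-1/5}\le2E_b+\mathcal E$. A dense block with $\theta=0$ has $\|e\|\ge1$.

{\it Proof of (a) and (b).} If the block is not dense, \eqref{hard} bounds the error by $2E_b^{1/2}+2\|e\|$, which gives both claims.

Let the block be dense. For $|u|\le\tau-1$, the numerator and denominator of $\hat\psi(u)$ differ from $h'(u)$ and $h(u)+\varrho$ by at most $C(M^2d+1/M)$. Both denominators are at least $\varrho$, so $|\hat\psi(u)-\psi(u)|\le C(M^{5/2}d+M^{-1/2})$. If $|y_k|>\tau-1$, the error is $|z_k+e_k|$, and either $|\theta_k|>\tau/2$ or $|e_k|\ge|z_k|$. With \eqref{hist}, these facts give
$$
\|\calS(y)-\theta\|\le\Big(\sum_k(z_k+\psi(\theta_k+z_k))^2\Big)^{1/2}+C\sqrt{m/M}+\sqrt{n_b}\log n+\sqrt{\mathcal E}.
$$
Let $\vartheta\sim G_b$ and $u=\vartheta+w$, with an independent $w\sim N(0,1)$. The Bayes rule is $u+h'(u)/h(u)$, and $h'(u)/h(u)=-\EE[w\mid u]$. So the mean of the sum in the display is
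$$
m\,\mmse(G_b)+m\,\EE\Big[\EE[w\mid u]^2\Big(\frac{\varrho}{h(u)+\varrho}\Big)^2\Big].
$$
Apply Jensen's inequality, and split according to $|w|\le\log n$ and $|u|\le\tau$. The last term is at most
$$
m\log^2n\,\big(2\tau\varrho+\PP(|u|>\tau)\big)+1\le mM^{-1/5}+n_b\log^2n+2 .
$$
On $\calZ(\theta)$ the sum exceeds its mean by at most $m/M+M^7$. Since $mM^{-1/5}\le2E_b+\mathcal E$, we obtain (a). If $\theta=0$, then $\|e\|\ge1$, and (b) follows from (a).

{\it Proof of (c).} By Cauchy--Schwarz and $\int_0^1(1+\log u)^2du=1$,
\begin{equation}\label{holder}
|u\log u-w\log w|\le|u-w|^{1/2},\qquad u,w\in[0,1].
\end{equation}
There are $2\tau M+2$ symbols $x$. So, for probability vectors $q,q'$,
\begin{equation}\label{Jcont}
|J(q)-J(q')|\le M^2\|q-q'\|_\infty^{1/2}\le M^{-1}+M^{11}\|q-q'\|_\infty^2 .
\end{equation}
Thus $mJ(\hat q(y))\le mJ(\bar q)+m/M+\mathcal E$.

If $|u-x|\le1/(2M)$ and $x\in\mathcal X$, then $|M\bar q_x-h(u)|\le C/M$. The function $-h\log(\sqrt{2\pi}h)$ is nonnegative, with integral $I(G_b)+1/2$. Therefore \eqref{holder} gives
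$$
\sum_{x\in\mathcal X}\bar q_x\log(\mu_x/\bar q_x)\le I(G_b)+1/2+C\tau M^{-1/2}.
$$
Since $m\bar q_\infty\le n_b+1$, the symbol $\infty$ contributes at most $C(n_b+1)\log n$ to $mJ(\bar q)$. Moreover, on $\calZ(\theta)$,
$$
\|y\|^2\ge(1-1/M)\|\theta+z\|^2-M\|e\|^2\ge(1-2/M)\|\theta\|^2+m-Cm/M-\mathcal E .
$$
With \eqref{DVI}, these bounds yield
$$
T_b'\ge mD(G_b)-2\|\theta\|^2/M-CmM^{-1/5}-Cn_b\log n-\mathcal E .
$$
On the other hand, \eqref{hard} gives $T_b''\ge(1/2-2/\tau)\|\theta\|^2-C\tau(E_b+\|e\|^2)$, and $\|\theta\|^2/2\ge mD(G_b)$. The better of the two bounds proves (c). $\square$

\begin{lemma}\label{lem:null}
Let $z\in\RR^{L+1}$ be standard Gaussian. With probability at least $1-n^{-10}/p$, one has $\|\calD(z+e)\|\le Q\|e\|$ for all $e$.
\end{lemma}

{\bf Proof.} For a block $b$ of size $m$, put
$$
U_b'=\frac{1-1/M}2\|z_b\|^2-mJ(\hat q(z_b)),\qquad U_b''=\frac{1-1/\tau}2\sum_{k\in b}z_k^2\,\II(|z_k|>\tau/2).
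$$
Let $y=z+e$. Inequality \eqref{Jcont} and the bound $\|\hat q(y_b)-\hat q(z_b)\|_\infty\le M\|e_b\|/\sqrt m$ give $T_b'\le U_b'+M^{14}\|e_b\|^2$. If $|y_k|>\tau$ and $|z_k|\le\tau/2$, then $|y_k|\le2|e_k|$. This gives $T_b''\le U_b''+M^{14}\|e_b\|^2$.

Direct integration shows that $\EE e^{U_b''}\le(1+2\sqrt\tau e^{-\tau/8})^m\le2$. For $U_b'$ we use the method of types. Given $z$, draw independent symbols $x_k$ with $\PP(x_k=x)=\chi_x(z_k)$, and let $\tilde q$ be their empirical law. Then $\EE[\tilde q\mid z]=\hat q(z_b)$. The function $e^{-mJ}$ is convex, and
$$
e^{-mJ(\tilde q)}=\prod_{k\in b}\frac{\tilde q_{x_k}}{\mu_{x_k}}\le\sum_q\prod_{k\in b}\frac{q_{x_k}}{\mu_{x_k}} .
$$
Here $q$ runs over the at most $(m+1)^{M^2}$ possible empirical laws. The weights were chosen so that $\EE[e^{(1-1/M)z_k^2/2}\chi_x(z_k)]\le\mu_x$. Hence each $q$ contributes at most one, and $\EE e^{U_b'}\le(m+1)^{M^2}$.

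The blocks are independent, so $\EE\exp\sum_b\max(U_b',U_b'')\le e^{M^3}$. By Markov's inequality, with probability at least $1-e^{-M^3}/p$,
$$
T(z+e)\le\log p+2M^3+M^{14}\|e\|^2\quad\text{for all }e .
$$
On this event, $\calD(z+e)\ne0$ forces $\log p+Q\le M^{16}\|e\|^2$.

By Gaussian isoperimetry, with probability at least $1-e^{-Q}/p$ we can write $z=z'+e'$, where $z'\in\calZ(0)$ and $\|e'\|^2\le2(\log p+Q)$. If $\calD(z+e)\neq0$, Lemma~\ref{lem:signal}(b) then gives $\|\calD(z+e)\|\le M^C\|e+e'\|\le Q\|e\|$. $\square$

\begin{lemma}\label{lem:inter}
Let $\log p\le Q^2$, and let $\theta\in\RR^p$ vanish outside a set $S$ of size $s_*\le\aleph$. Let $z$ be centered Gaussian with unit variances, and let any $2\aleph$ of its coordinates have covariance at most $(1+\delta)\bI$. With probability at least $1-n^{-10}$, for all $e$, rule \eqref{inter} applied to $y=\theta+z+e$ satisfies
$$
\|\hat\theta-\theta\|\le(1+o(1))\sqrt{2s_*\lambda}+C\log^2n+3\bar e,\qquad\bar e=\max_{|\Lambda|\le2\aleph}\|e_\Lambda\| .
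$$
\end{lemma}

{\bf Proof.} Let $z_i^*$ be the $i$-th largest of the $|z_j|$. Apply Gaussian concentration to $\|z_\Lambda\|$, with a union bound over sets of size $i\le2\aleph$. With probability at least $1-n^{-10}$, we have $\|z_S\|\le\sqrt{s_*}+2\log n$ and
$$
z_i^*\le1+\sqrt{2(1+\delta)\big(\log(e^2p/i)+i^{-1}\log^2n\big)}\le\gamma_i-1+2i^{-1/2}\log n .
$$
Since $\gamma_i-\gamma_{i+s_*}\le\sqrt{2\log(1+s_*/i)}$, the numbers $(z_i^*-\gamma_{i+s_*})_+$ vanish for $i>C(s_*+\log^2n)$. Their squares sum to at most $C(s_*+\log^3n)$.

Let $y_i^*$ be the $i$-th largest of the $|y_j|$ with $j\notin S$. Let $G$ be the norm of the vector with entries $(y_i^*-\gamma_{i+s_*})_+$, $i\le\min(2\aleph,p-s_*)$. Sorting is a contraction, so $G\le\bar e+C\sqrt{s_*+\log^3n}$. The entry $y_i^*$ has overall rank at most $i+s_*$. Therefore $\|\hat\theta_{S^c}\|\le G$.

An index $j\in S$ of rank $i\le2\aleph$ has $|\hat\theta_j-y_j|\le\gamma_i$. An index $j\in S$ of larger rank has $|y_j|\le y_i^*\le\gamma_{s_*}+(y_i^*-\gamma_{i+s_*})_+$ for every $i\le s_*$. Hence
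$$
\|\hat\theta_S-\theta_S\|\le\Big(\sum_{i\le s_*}\gamma_i^2\Big)^{1/2}+G+\|z_S\|+\bar e .
$$
Finally, $\sum_{i\le s_*}\gamma_i^2=(2+o(1))s_*\lambda$, because $\lambda\to\infty$. $\square$

\begin{thebibliography}{99}\small
\bibitem{ABDJ} Abramovich, F., Benjamini, Y., Donoho, D. and Johnstone, I. (2006). Adapting to unknown sparsity by controlling the false discovery rate. {\it Ann. Statist.} {\bf 34}.
\bibitem{AL} Abramovich, F. and Lahav, T. (2015). Sparse additive regression on a regular lattice. {\it J. R. Stat. Soc. B} {\bf 77}.
\bibitem{BD} Blumensath, T. and Davies, M. (2009). Iterative hard thresholding for compressed sensing. {\it Appl. Comput. Harmon. Anal.} {\bf 27}.
\bibitem{Bousquet} Bousquet, O. (2002). A Bennett concentration inequality and its application to suprema of empirical processes. {\it C. R. Math. Acad. Sci. Paris} {\bf 334}.
\bibitem{BS} Butucea, C. and Stepanova, N. (2017). Adaptive variable selection in nonparametric sparse additive models. {\it Electron. J. Stat.} {\bf 11}.
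\bibitem{DJ95} Donoho, D. and Johnstone, I. (1995). Adapting to unknown smoothness via wavelet shrinkage. {\it J. Amer. Statist. Assoc.} {\bf 90}.
\bibitem{DJ98} Donoho, D. and Johnstone, I. (1998). Minimax estimation via wavelet shrinkage. {\it Ann. Statist.} {\bf 26}.
\bibitem{DJHS} Donoho, D., Johnstone, I., Hoch, J. and Stern, A. (1992). Maximum entropy and the nearly black object. {\it J. R. Stat. Soc. B} {\bf 54}.
\bibitem{FR} Foucart, S. and Rauhut, H. (2013). {\it A Mathematical Introduction to Compressive Sensing.} Birkh\"auser.
\bibitem{GMW} Gregory, K., Mammen, E. and Wahl, M. (2021). Statistical inference in sparse high-dimensional additive models. {\it Ann. Statist.} {\bf 49}.
\bibitem{GSV} Guo, D., Shamai, S. and Verd\'u, S. (2005). Mutual information and minimum mean-square error in Gaussian channels. {\it IEEE Trans. Inform. Theory} {\bf 51}.
\bibitem{GGWM} Guo, Y., Ghosh, S., Weng, H. and Maleki, A. (2024). A note on the minimax risk of sparse linear regression. arXiv:2405.05344.
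\bibitem{HT} Hastie, T. and Tibshirani, R. (1993). Varying-coefficient models. {\it J. R. Stat. Soc. B} {\bf 55}.
\bibitem{Hoeffding} Hoeffding, W. (1965). Asymptotically optimal tests for multinomial distributions. {\it Ann. Math. Statist.} {\bf 36}.
\bibitem{JM} Javanmard, A. and Montanari, A. (2014). Confidence intervals and hypothesis testing for high-dimensional regression. {\it J. Mach. Learn. Res.} {\bf 15}.
\bibitem{KP} Klopp, O. and Pensky, M. (2015). Sparse high-dimensional varying coefficient model: nonasymptotic minimax study. {\it Ann. Statist.} {\bf 43}; arXiv:1312.4087.
\bibitem{Pinsker} Pinsker, M. (1980). Optimal filtering of square-integrable signals in Gaussian noise. {\it Probl. Inf. Transm.} {\bf 16}.
\bibitem{RWY} Raskutti, G., Wainwright, M. and Yu, B. (2012). Minimax-optimal rates for sparse additive models over kernel classes via convex programming. {\it J. Mach. Learn. Res.} {\bf 13}.
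\bibitem{Rudelson} Rudelson, M. (1999). Random vectors in the isotropic position. {\it J. Funct. Anal.} {\bf 164}.
\bibitem{SC} Su, W. and Cand\`es, E. (2016). SLOPE is adaptive to unknown sparsity and asymptotically minimax. {\it Ann. Statist.} {\bf 44}.
\bibitem{TZ} Tan, Z. and Zhang, C.-H. (2019). Doubly penalized estimation in additive regression with high-dimensional data. {\it Ann. Statist.} {\bf 47}.
\bibitem{VH} Verd\'u, S. and Han, T. S. (1994). A general formula for channel capacity. {\it IEEE Trans. Inform. Theory} {\bf 40}.
\bibitem{YZ} Yuan, M. and Zhou, D.-X. (2016). Minimax optimal rates of estimation in high dimensional additive models. {\it Ann. Statist.} {\bf 44}.
\bibitem{Zhang} Zhang, C.-H. (2005). General empirical Bayes wavelet methods and exactly adaptive minimax estimation. {\it Ann. Statist.} {\bf 33}.
\bibitem{ZZ} Zhang, C.-H. and Zhang, S. (2014). Confidence intervals for low dimensional parameters in high dimensional linear models. {\it J. R. Stat. Soc. B} {\bf 76}.
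\end{thebibliography}

\end{document}
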